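\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A counting proof of the Girsanov identity for\\
quasi-nilpotent transformations of Poisson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Privault's Girsanov identity for anticipating
transformations of a Poisson measure, under the original cyclic and
integrability conditions. The Girsanov and invariance theorems are
recovered as corollaries. The proof uses only the Mecke formula and the
fact that a nonzero $n$-dimensional array with zero line sums has at
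least $2^n$ nonzero entries.
\end{abstract}

\section{Introduction}

An anticipating shift of the Wiener measure has a density of the same
exponential form as an adapted shift when its gradient is
quasi-nilpotent; cf.\ \cite{ZZ}. Privault \cite{P} found the counterpart
of this result for a Poisson random measure $\omega$ with intensity
$\sigma$ on a space $X$ that carries no notion of time. His main result,
Proposition~2.1 of \cite{P}, states that under an integrability condition
the stochastic exponential
\begin{equation}\label{L}
L(u)=\exp\Bigl(-\int_X u(\omega,x)\,\sigma(dx)\Bigr)
\prod_{x\in\omega}\bigl(1+u(\omega,x)\bigr)
\end{equation}
has expectation one, provided that all cyclic products of the finite
differences $D_su(\omega,t)$ vanish.

The argument of \cite{P} has two parts. The first is the expansion
\begin{equation}\label{series}
E_\sigma[L(u)]=1+\sum_{n\ge1}\frac1{n!}\,E_\sigma\biggl[\int_{X^n}
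D_{x_1}\cdots D_{x_n}\prod_{j=1}^n u(\omega,x_j)\,\sigma^n(dx)\biggr],
\end{equation}
which is derived there from moment identities for the Skorohod integral
\cite{Pinv}, Charlier and Bell polynomials, Stirling inversion and
approximation by step functions. Moment identities of this kind were
later simplified in \cite{Pmom,DF,BP}; see also \cite{Pstop,Psurvey} for
further developments. In particular, Breton and Privault \cite{BP} showed
that factorial moments and Mecke-type formulas are the convenient tools.
We use the same idea to obtain \eqref{series}, and claim no novelty for
this part.

The second part is the vanishing of the integrands in \eqref{series}. The
earlier arguments known to us\footnote{We have not been able to check the
full texts of \cite{Pstop,Psurvey} on this point.} proceed term by term
in the Leibniz formula
\begin{equation}\label{leibniz}
D_{x_1}\cdots D_{x_n}\prod_{j=1}^n u(\omega,x_j)
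=\sum_{\Theta_1\cup\dots\cup\Theta_n=\{1,\dots,n\}}\
\prod_{j=1}^n D_{\Theta_j}u(\omega,x_j),
\qquad D_\Theta=\prod_{i\in\Theta}D_{x_i}.
\end{equation}
The proof of Lemma~4.3 in \cite{P} treats the terms whose sets $\Theta_j$
are nonempty and pairwise disjoint, while Lemma~3.1 of \cite{BP}
\emph{assumes} that every term with nonempty $\Theta_j$ is zero. That
assumption does not follow from the cyclic condition; cf.\
Example~\ref{ex1}. A proof of the original statement must therefore
account for cancellations between different terms.

In this paper we replace \eqref{leibniz} by a count. Adding a subset of
$\{x_1,\dots,x_n\}$ to $\omega$ gives a vector of values of $u$ at
$x_1,\dots,x_n$, which we count with the sign of the subset. By
induction, these $2^n$ signed vectors either cancel completely or are all
distinct. The cyclic condition makes two of them equal, so they cancel.
The resulting proof involves no Skorohod or multiple integrals, special
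polynomials, partitions or approximation.

We proceed as follows. Section~\ref{s2} states the identity and deduces
the Girsanov theorem from it, and Section~\ref{s3} gives three examples
concerning the hypotheses. The whole proof of the identity is in
Section~\ref{s4}. Section~\ref{s5} relates the counting lemma to fixed
point theorems for Boolean networks.

\section{Main results}\label{s2}

Let $X$ be a $\sigma$-compact metric space with a diffuse $\sigma$-finite
Borel measure $\sigma$. We write $\Omega^X$ for the space of
configurations $\omega\subset X$, viewed also as counting measures,
$\pi_\sigma$ for the Poisson law with intensity $\sigma$, and $E_\sigma$
for its expectation. All maps are assumed to be jointly measurable. The
finite difference gradient is
$D_tF(\omega)=F(\omega\cup\{t\})-F(\omega)$.

Let $Y$ be a metric space. A map $\tau:\Omega^X\times X\to Y$ satisfies
the \emph{cyclic condition} if, for all $\omega\in\Omega^X$ and $k\ge1$,
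\begin{equation}\label{cyc}
D_{t_1}\tau(\omega,t_2)\cdots D_{t_k}\tau(\omega,t_1)=0
\qquad\text{for $\sigma^k$-a.e. }(t_1,\dots,t_k).
\end{equation}
The vanishing of this product means that
$\tau(\omega\cup\{t_i\},t_{i+1})=\tau(\omega,t_{i+1})$ for at least one
$i$, where $t_{k+1}=t_1$. Hence the condition passes from $\tau$ to every
map of the form $h(x,\tau(\omega,x))$.

The following is Proposition~2.1 of \cite{P}. It is proved in
Section~\ref{s4}.

\begin{prop}\label{main}
Let $\tau$ satisfy the cyclic condition, let $g:Y\to\R$, and put
$u=g\circ\tau$. If
\begin{equation}\label{int}
E_\sigma\Bigl[e^{\int_X|u(\omega,x)|\,\sigma(dx)}
\prod_{x\in\omega}\bigl(1+|u(\omega,x)|\bigr)\Bigr]<\infty,
\end{equation}
then $E_\sigma[L(u)]=1$.
\end{prop}

In \cite{P}, condition \eqref{cyc} is displayed for $k\ge2$, and the case
$k=1$, namely $D_t\tau(\omega,t)=0$, enters the proof through
hypothesis~(4.2) of that paper. It follows from the case $k=2$ when the
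latter holds everywhere, and otherwise it cannot be omitted; cf.\
Example~\ref{ex2}. It amounts to a normalization: if $\tau$ satisfies
\eqref{cyc} for $k\ge2$, then $\tau(\omega\setminus\{x\},x)$ satisfies it
for $k\ge1$, and agrees with $\tau(\omega,x)$ for $x\notin\omega$.

Write $\tau_*\omega$ for the image of the measure $\omega$ under
$\tau(\omega,\cdot)$. For $\phi=0$, the next corollary is the invariance
theorem of \cite{Pinv}, in the form recovered in \cite{P}.

\begin{corollary}\label{cor1}
Let $\phi:\Omega^X\times X\to[-1,\infty)$ be such that the pair
$(\tau,\phi)$ satisfies the cyclic condition and
$\int_X|\phi(\omega,x)|\,\sigma(dx)$ is bounded in $\omega$. Suppose that
for all $\omega$ the map $\tau(\omega,\cdot)$ sends
$(1+\phi(\omega,\cdot))\sigma$ to a fixed $\sigma$-finite measure $\mu$
on $Y$. Then $L(\phi)\pi_\sigma$ is a probability measure under which
$\tau_*\omega$ is Poisson with intensity $\mu$.
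\end{corollary}

\begin{proof}
We first note that \eqref{int} holds for every real-valued $u$ that
satisfies the cyclic condition and a bound $\int_X|u|\,d\sigma\le C$.
Indeed, take sets $K_m\uparrow X$ of finite measure. The process
$w_m=\one_{K_m}\min(|u|,m)$ satisfies \eqref{cyc} and \eqref{int}, so
Proposition~\ref{main} gives
\[
E_\sigma\Bigl[\prod_{x\in\omega}\bigl(1+w_m(\omega,x)\bigr)\Bigr]
\le e^C E_\sigma[L(w_m)]=e^C,
\]
and \eqref{int} follows by monotone convergence.

Now let $f:Y\to[-1,0]$ be $\mu$-integrable, and apply this remark to
$u=\phi+(1+\phi)f\circ\tau$. We have $1+u=(1+\phi)(1+f\circ\tau)$ and
$\int_X u\,d\sigma=\int_X\phi\,d\sigma+\int_Y f\,d\mu$, so
$E_\sigma[L(u)]=1$ becomes
\[
E_\sigma\Bigl[L(\phi)\prod_{x\in\omega}\bigl(1+f(\tau(\omega,x))\bigr)\Bigr]
=\exp\int_Y f\,d\mu .
\]
The choice $f=0$ shows that $L(\phi)\pi_\sigma$ is a probability measure.
Taking $f=\sum_{j=1}^r(z_j-1)\one_{B_j}$, with $z_j\in[0,1]$ and disjoint
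sets $B_j$ of finite measure, shows that under it the counts
$\tau_*\omega(B_j)$ are independent and Poisson with means $\mu(B_j)$.
\end{proof}

Next we recover the Girsanov theorem, Corollary~2.2 of \cite{P}. As is
pointed out after its proof in \cite{P}, that result requires
$\sigma(\tau(X))=\sigma(X)$ to be finite; see also Example~\ref{ex3}. Its
moment hypothesis, condition~(2.6) of \cite{P}, can then be dropped.

\begin{corollary}\label{cor2}
Let $\sigma(X)<\infty$ and $\tau:\Omega^X\times X\to X$. Suppose that for
all $\omega\in\Omega^X$:
\begin{enumerate}
\item[(i)] $\tau(\omega,\cdot)$ is a bimeasurable bijection, and the
measure $B\mapsto\sigma(\tau(\omega,B))$ has a density
$1+\phi(\omega,\cdot)\ge0$ with respect to $\sigma$;
\item[(ii)] for all $k\ge2$ and $t_1,\dots,t_k\in X$ there is an $i$ such
that $\tau(\omega\cup\{t_i\},\cdot)=\tau(\omega,\cdot)$ on a neighborhood
of $t_{i+1}$.
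\end{enumerate}
Normalize the density by replacing $\phi(\omega,x)$ with
$\phi(\omega\setminus\{x\},x)$, which alters it only on the $\sigma$-null
set $\omega$. Then
\[
E_\sigma[F(\tau_*\omega)\,L(\phi)]=E_\sigma[F],
\qquad F\in L^1(\Omega^X,\pi_\sigma).
\]
\end{corollary}

\begin{proof}
By (i), $\tau(\omega,\cdot)$ sends $(1+\phi)\sigma$ to $\sigma$, and
$\int_X|\phi|\,d\sigma\le2\sigma(X)$. By Corollary~\ref{cor1} it remains
to check \eqref{cyc} for $(\tau,\phi)$. The case $k=1$ follows from the
normalization and from (ii) with $t_1=t_2$.

Let $k\ge2$ and fix $\omega$. For $V$ in a countable base of $X$, let
$A_V$ be the set of $s\in X$ such that $D_s\phi(\omega,\cdot)=0$ a.e.\ on
$V$. By Fubini's theorem,
\[
N=\bigcup_V\bigl\{(s,t)\in A_V\times V:\ D_s\phi(\omega,t)\ne0\bigr\}
\]
is $\sigma^2$-null, so for a.e.\ $(t_1,\dots,t_k)$ no pair
$(t_i,t_{i+1})$ lies in $N$. By (ii) there are $i$ and $V\ni t_{i+1}$
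with $\tau(\omega\cup\{t_i\},\cdot)=\tau(\omega,\cdot)$ on $V$. Then
$t_i\in A_V$ by (i), and hence $D_{t_i}\phi(\omega,t_{i+1})=0$ as well.
\end{proof}

\section{Examples}\label{s3}

Adapted transformations, and transformations acting inside the convex
hull of $\omega$, are discussed in Section~3 of \cite{P}. The examples
below concern the hypotheses, and are not used in the proofs.

\begin{example}\label{ex1}
\emph{The terms of \eqref{leibniz} need not vanish.} Let $A_1,A_2,A_3$ be
disjoint sets of finite positive measure, let
$\xi_i=\one_{\{\omega(A_i)\ge1\}}$, and put
\[
u(\omega,\cdot)=\xi_2(1-\xi_3)\one_{A_1}+\xi_1\xi_3\one_{A_2}
+(1-\xi_1)(1-\xi_2)\one_{A_3}.
\]
A nonzero cyclic product can only involve points of those $A_i$ for which
$\xi_i=0$. Among these indices, write $i\to j$ if adding a point of $A_i$
changes $u$ on $A_j$. There are no loops. If $\xi=(0,0,0)$, the arrows
are $2\to1$, $2\to3$ and $1\to3$. Otherwise at most two indices remain,
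and no arrow enters $3$ (if $\xi_1=1$ or $\xi_2=1$) or no arrow enters
$1$ (if $\xi_3=1$). There is thus no cycle in any case, and $u$ satisfies
\eqref{cyc} everywhere. However, for $\xi=(0,0,0)$ and $x_i\in A_i$,
\[
D_{x_2}u(\omega,x_1)\cdot D_{x_1}D_{x_3}u(\omega,x_2)\cdot
D_{x_1}u(\omega,x_3)=-1.
\]
\end{example}

\begin{example}\label{ex2}
\emph{The case $k=1$ of \eqref{cyc} is needed.} If $0<\sigma(X)<\infty$,
then $u(\omega,x)=\one_{\{x\in\omega\}}$ satisfies \eqref{int}, and
\eqref{cyc} for all $k\ge2$. But
$E_\sigma[L(u)]=E_\sigma[2^{\omega(X)}]=e^{\sigma(X)}$.
\end{example}

\begin{example}\label{ex3}
\emph{Finiteness of $\sigma$ is needed in Corollary~\ref{cor2}.} Let
$\sigma$ be Lebesgue measure on $\R_+$, and put
\[
T=1+\inf\{n\in\mathbb N:\ \omega([0,n])>3n/4\},\qquad
\tau(\omega,x)=x-\tfrac12\min(x,T).
\]
Then (i) holds with $\phi=-\frac12\one_{[0,T)}$. Since $\tau(\omega,x)$
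depends only on $\omega\cap[0,x-1]$, condition (ii) holds with $t_i$ the
largest of the points. We have $T<\infty$ a.s., and condition~(2.6) of
\cite{P} holds because $-1\le\phi\le0$. Splitting according to the value
of $T$ gives $E_\sigma[L(\phi)]=\pi_{\sigma/2}(T<\infty)$. This is less
than one, since the random walk $\omega([0,n])-3n/4$ has negative drift
under $\pi_{\sigma/2}$.
\end{example}

\section{Stochastic exponentials and signed counts}\label{s4}

In this section we prove Proposition~\ref{main}. Put
$[n]=\{1,\dots,n\}$, and $x_S=\{x_i:i\in S\}$ for $x\in X^n$ and
$S\subset[n]$. The only result we quote is the multivariate Mecke formula
\begin{equation}\label{mecke}
E_\sigma\Biggl[\,\sum_{\substack{x_1,\dots,x_a\in\omega\\ \text{distinct}}}
h(\omega,x_1,\dots,x_a)\Biggr]
=E_\sigma\biggl[\int_{X^a}h(\omega\cup x_{[a]},x_1,\dots,x_a)\,
\sigma^a(dx)\biggr];
\end{equation}
cf.\ \cite{M} and Theorem~4.4 of \cite{LP}. It holds for $h\ge0$, and
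hence for every $h$ such that either side is finite for $|h|$.

We begin with \eqref{series}, with the iterated differences written out;
compare Proposition~4.2 of \cite{P}.

\begin{prop}\label{expansion}
Every $u:\Omega^X\times X\to\R$ for which \eqref{int} holds satisfies
\begin{equation}\label{exp}
E_\sigma[L(u)]=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\,E_\sigma\Biggl[\int_{X^n}
\sum_{S\subset[n]}(-1)^{|S|}\prod_{j=1}^n u(\omega\cup x_S,x_j)\,
\sigma^n(dx)\Biggr].
\end{equation}
\end{prop}

\begin{proof}
Expanding the product and the exponential in \eqref{L} gives
\[
L(u)=\sum_{a,b\ge0}\frac{(-1)^b}{a!\,b!}\,T_{a,b}(u),
\]
where $T_{0,0}=1$ and
\[
T_{a,b}(u)=\sum_{\substack{x_1,\dots,x_a\in\omega\\ \text{distinct}}}
\int_{X^b}\prod_{j=1}^{a+b}u(\omega,x_j)\,
\sigma(dx_{a+1})\cdots\sigma(dx_{a+b}).
\]
The sum $\sum_{a,b}T_{a,b}(|u|)/(a!\,b!)$ is exactly the random variable
in \eqref{int}. We may therefore take expectations term by term, apply
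\eqref{mecke} and regroup. With $n=a+b$, formula \eqref{mecke} gives
\[
E_\sigma[T_{a,b}(u)]
=E_\sigma\biggl[\int_{X^n}\prod_{j=1}^n u(\omega\cup x_S,x_j)\,
\sigma^n(dx)\biggr]
\]
for $S=[a]$. By relabeling the variables, the same holds for each of the
$n!/(a!\,b!)$ subsets $S\subset[n]$ of size $a$. Collecting the terms
with $a+b=n$ yields \eqref{exp}.
\end{proof}

The next lemma provides the cancellation in \eqref{exp}.

\begin{lemma}\label{count}
Let $n\ge1$, and let a vector $v(S)\in\R^n$ be given for each
$S\subset[n]$. Suppose that for all disjoint $S,I\subset[n]$ with
$I\ne\varnothing$,
\begin{equation}\label{sink}
\text{there is $i\in I$ such that $v_j(S\cup\{i\})=v_j(S)$ for all
$j\in I$.}
\end{equation}
Then the signed count
\[
m(y)=\sum_{S:\,v(S)=y}(-1)^{|S|}
\]
is zero for every $y\in\R^n$.
\end{lemma}

\begin{proof}
Call a finitely supported function on $\R^n$ \emph{balanced} if it sums
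to zero along every line parallel to a coordinate axis. A nonzero
balanced function has at least $2^n$ points in its support. Indeed, the
support contains two points that differ only in the last coordinate. This
settles the case $n=1$. For $n\ge2$, fixing the last coordinate at either
of these two values gives a nonzero balanced function on $\R^{n-1}$, and
the bound follows by induction.

We now prove the lemma by induction on $n$. For $n=1$, \eqref{sink} says
that $v(\{1\})=v(\varnothing)$, so $m=0$. Let $n\ge2$ and $l\in[n]$. The
two maps
\[
S\mapsto\bigl(v_j(S)\bigr)_{j\ne l}
\quad\text{and}\quad
S\mapsto\bigl(v_j(S\cup\{l\})\bigr)_{j\ne l},
\qquad S\subset[n]\setminus\{l\},
\]
inherit \eqref{sink}, so their signed counts vanish. The difference of
these two counts at $(y_j)_{j\ne l}$ is $\sum_{y_l\in\R}m(y)$. Hence $m$
is balanced.

On the other hand, \eqref{sink} with $S=\varnothing$ and $I=[n]$ gives
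$v(\{i\})=v(\varnothing)$ for some $i$. So $v$ takes fewer than $2^n$
values, and the support of $m$ has fewer than $2^n$ points. Therefore
$m=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
The process $u=g\circ\tau$ satisfies \eqref{cyc}. Fix $\omega$ and
$n\ge1$, and for $x\in X^n$ put
\[
v_j(S)=u(\omega\cup x_S,x_j),\qquad j\in[n],\quad S\subset[n].
\]
Let $G_S$ be the directed graph on $[n]\setminus S$ with an arrow
$i\to j$ whenever $v_j(S\cup\{i\})\ne v_j(S)$, loops being allowed.

Fix $S$ and distinct indices $i_1,\dots,i_k\notin S$, $k\ge1$. Apply
\eqref{cyc} to the configuration $\omega\cup x_S$ and the variables
$x_{i_1},\dots,x_{i_k}$. By Fubini's theorem, the set of $x$ for which
$i_1\to\dots\to i_k\to i_1$ in $G_S$ is $\sigma^n$-null. There are
finitely many such choices, so for $\sigma^n$-a.e.\ $x$ all the graphs
$G_S$ are acyclic.

In a finite acyclic graph, every nonempty set $I$ of vertices contains a
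vertex that sends no arrow into $I$. This is \eqref{sink}, and
Lemma~\ref{count} gives
\[
\sum_{S\subset[n]}(-1)^{|S|}\prod_{j=1}^n v_j(S)
=\sum_{y\in\R^n}m(y)\,y_1\cdots y_n=0
\qquad\text{for $\sigma^n$-a.e. }x.
\]
Thus every term with $n\ge1$ in \eqref{exp} is zero, and
$E_\sigma[L(u)]=1$.
\end{proof}

\section{Link with Boolean networks}\label{s5}

We close with the combinatorial background of Lemma~\ref{count}. When $v$
takes values in $\{0,1\}^n$, it is a map of the discrete cube to itself,
that is, a Boolean network. Shih and Dong \cite{SD} proved that such a
map has a unique fixed point if its discrete Jacobian is nilpotent at
every vertex; see \cite{R} for extensions. Condition \eqref{sink} is a
one-sided form of their hypothesis, in which points are added but never
removed. For Boolean $v$ it is the ``property~L'' of Gao, G\"artner and
Lamperski \cite{GGL}, who deduced from it that the associated orientation
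of the cube has a unique sink in every face. The induction over faces in
Lemma~\ref{count} was suggested by these works. The lower bound $2^n$ is
a standard fact about combinatorial trades; cf., for example,
Proposition~2 of \cite{Pot}.

Conversely, Lemma~\ref{count} implies that the fixed point exists and is
unique. Indeed,
\[
\#\{S:\ v(S)=\one_S\}
=2^{-n}\sum_{I\subset[n]}\ \sum_{S\subset[n]}
(-1)^{|S\cap I|}\prod_{j\in I}(-1)^{v_j(S)}=1,
\]
because for $I\ne\varnothing$ the lemma, applied to $(v_j)_{j\in I}$ with
$S\setminus I$ held fixed, shows that the inner sum is zero. The Girsanov
identity and the Shih--Dong theorem thus follow from the same
cancellation.

\end{document}
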